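# The Pauli–Fierz functional integral with spin 1/2 under the optimal ultraviolet condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiroshima and Lőrinczi represented the Pauli–Fierz semigroup with spin 1/2 as a limit of scalar functional integrals. They assumed $\sqrt\omega\,\hat\varphi\in L^2$ and $\hat\varphi/\omega\in L^2$. We remove the first assumption, at every coupling and without counterterms, and we show that the second is necessary at large momenta. The ultraviolet limit therefore exists exactly when the charge distribution has finite Coulomb self-energy, even if the vector potential is not an operator. We also pass the limit under the integral and obtain absolutely convergent functional integrals.

## 1. Setting and results

### 1.1 The model

Let $\mathcal H=L^2(\mathbb R^3;\mathbb C^2)\otimes\mathcal F$, where $\mathcal F$ is the photon Fock space. A photon label $k$ includes the polarization, and $\int dk$ includes the sum over it. The polarization vectors $\epsilon(k)$ are real. We write $\omega(k)=|k|$, $H_f=d\Gamma(\omega)$ and $p=-i\nabla$.

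For a real, even form factor $\hat\varphi$ and a charge $e\in\mathbb R$, put
$$g=\frac{e\hat\varphi}{\sqrt{2\omega}},\qquad A[g](x)=\int g(k)\epsilon(k)\big(e^{-ik\cdot x}a_k^*+e^{ik\cdot x}a_k\big)\,dk,\qquad B[g]=\operatorname{curl}A[g].$$
The basic norm is
$$\|g\|_*^2=\int\frac{g(k)^2}{|k|}\,dk=e^2\|\hat\varphi/\omega\|^2_{L^2(\mathbb R^3)} .$$
This is a constant multiple of the Coulomb self-energy of $e\varphi$.

Call $g$ *regular* if $\int(|k|^{-1}+|k|^2)g^2\,dk<\infty$. This is the assumption of [HL]. A *cutoff sequence* for $g$ is a sequence of regular $g_n$ with $|g_n|\le|g|$ and $g_n\to g$ a.e.

The potential $V$ is real and in the Kato class. This includes the potentials of [HL], because a $\Delta$-bounded potential on $\mathbb R^3$ is uniformly locally square integrable. For regular $g$, the Pauli–Fierz Hamiltonian $H(g)$ is the operator of the closed form
$$q_g(\psi)=\tfrac12\|\sigma\cdot(p-A[g])\psi\|^2+\|H_f^{1/2}\psi\|^2+\langle\psi,V\psi\rangle$$
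on $\mathcal Q=D(|p|)\cap D(H_f^{1/2})$. We set $\|u\|_1^2=\|pu\|^2+\|H_f^{1/2}u\|^2+\|u\|^2$.

We use the three independent processes of [HL].

- $X_s$ is Brownian motion started from Lebesgue measure. Its path measure is $\mathsf W$.
- $\varsigma_s\in\{\pm1\}$ starts from counting measure and flips at the jumps of a rate one Poisson process. Its path measure is $\mathsf S$.
- $\phi_s$ is the stationary Gaussian Markov process with transition semigroup $e^{-sH_f}$ on $\mathcal F\cong L^2(Q)$. Its law is $\mu$.

In the notation of [HL], $F(\phi_s)=J_sF$. Write $A_s$ and $B_s$ for $A[g]$ and $B[g]$ evaluated at $(X_s,\phi_s)$. For regular $g$, $t>0$ and $\Phi,\Psi\in\mathcal H$, define the scalar integrand
$$
\begin{aligned}
K_g={}&e^t\,\overline{\Phi(X_0,\varsigma_0,\phi_0)}\,\Psi(X_t,\varsigma_t,\phi_t)\prod_{s\le t:\ \varsigma_s\ne\varsigma_{s-}}\tfrac12\big(B_s^1-i\varsigma_{s-}B_s^2\big)\\
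&\times\exp\Big(-\int_0^tV(X_s)\,ds-i\int_0^tA_s\cdot dX_s+\tfrac12\int_0^t\varsigma_sB_s^3\,ds\Big).
\end{aligned}
$$

### 1.2 Best previous results

- **Hiroshima and Lőrinczi [HL]** treat regular $g$. They represent $\langle\Phi,e^{-tH(g)}\Psi\rangle$ as the limit $\varepsilon\to0$ of integrals in which the jump factors of $K_g$ are kept away from zero.
- **Güneysu, Matte and Møller [GMM]** give a formula with spin that has no such limit and has an operator-valued integrand. The coupling function of $B$ must lie in the one-photon space, so $\sqrt\omega\,\hat\varphi\in L^2$ is still required.
- **Matte [M2]** treats the spinless model under a hypothesis that here reads $\hat\varphi/\sqrt\omega\in L^2$. He notes that an extension to spin would "by no means be trivial and require extra conditions on the magnetic fields".
- The self-adjointness theorems with spin in [H2, HH, M1, K] also require $\sqrt\omega\,\hat\varphi\in L^2$. The form $q_g$ is finite on $\mathcal Q$ only if $\hat\varphi/\sqrt\omega\in L^2$.
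- For a point charge with a sharp cutoff, **Lieb and Loss [LL]** give bounds showing that the self-energy diverges.

Feynman–Kac formulas with singular form factors are known for linearly coupled models; see for example [FH]. I know of no earlier construction of the full Pauli–Fierz Hamiltonian, or of its functional integral, when $\hat\varphi/\sqrt\omega\notin L^2$.

### 1.3 New results

**Theorem 1.** Let $e\neq0$ and $\hat\varphi/\omega\in L^2_{\rm loc}(\mathbb R^3)$, and let $(g_n)$ be any cutoff sequence for $g$.

1. If $g$ is regular, then $K_g$ is integrable and
$$\langle\Phi,e^{-tH(g)}\Psi\rangle=\int K_g\,d\mathsf S\,d\mathsf W\,d\mu .$$
2. If $\hat\varphi/\omega\in L^2$, there is a semibounded self-adjoint operator $H(g)$, independent of the cutoff sequence, such that for some $\lambda$ and $C$
$$\|(H(g_n)+\lambda)^{-1}-(H(g)+\lambda)^{-1}\|\le C\|g_n-g\|_*\to0 .$$
Consequently, uniformly over unit vectors $\Phi,\Psi$,
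$$\langle\Phi,e^{-tH(g)}\Psi\rangle=\lim_{n\to\infty}\int K_{g_n}\,d\mathsf S\,d\mathsf W\,d\mu .$$
3. If $\hat\varphi/\omega\notin L^2$ and $V$ is bounded below, then $\inf\operatorname{spec}H(g_n)\to+\infty$. In particular, all these integrals tend to $0$.

Part 1 is a scalar counterpart of the formula in [GMM] and serves as a tool. The main new results are parts 2 and 3, and the next theorem, which takes the limit inside the integral. Put
$$\Xi(g)=\iint\frac{g(k)^2g(l)^2}{|k-l|^2+|k|+|l|}\,dk\,dl .$$

**Theorem 2.** Let $\hat\varphi/\omega\in L^2$ and let $(g_n)$ be a cutoff sequence.

- **(a)** $\mathcal K_n=\int K_{g_n}\,d\mathsf S\,d\mathsf W$ converges in $L^1(\mu)$, with no further assumption.
- **(b)** $\mathcal K_n=\int K_{g_n}\,d\mathsf S\,d\mu$ converges in $L^1(\mathsf W)$ if $\Xi(g)<\infty$.
- **(c)** $\mathcal K_n=\int K_{g_n}\,d\mathsf S$ converges in $L^1(\mathsf W\otimes\mu)$ if $\hat\varphi/\sqrt\omega\in L^2$.

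In each case the limit $\mathcal K$ is independent of the cutoff sequence, and for all $\Phi,\Psi\in\mathcal H$,
$$\langle\Phi,e^{-tH(g)}\Psi\rangle=\int\mathcal K,\qquad\int|\mathcal K|\le e^{Ct}\|\Phi\|\|\Psi\| .$$
In case (a) with $V\ge0$, we have $\mathcal K=\langle\Phi(\phi_0),\mathcal U_t\Psi(\phi_t)\rangle$. Here $\mathcal U_t$ is a random contraction on $L^2(\mathbb R^3;\mathbb C^2)$ that does not depend on $\Phi,\Psi$.

**The condition in (b) is automatic for monotone tails.** Suppose $|\hat\varphi(k)|\le\beta(|k|)$ for $|k|\ge R$, with $\beta$ nonincreasing and $\int_R^\infty\beta^2dr<\infty$. Then $\beta(r)\le Cr^{-1/2}$, so $g1_{|k|\ge R}\in L^3$. The Hardy–Littlewood–Sobolev inequality bounds the part of $\Xi(g)$ with $|k|,|l|\ge R$. The rest is at most $2R\|g\|_*^4$.

So the Brownian formula (b) is also sharp among radial form factors whose modulus is eventually nonincreasing. For $|\hat\varphi(k)|\sim|k|^{-\alpha}$ the comparison is as follows.

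| Result | Range |
|---|---|
| [HL], [GMM], with spin | $\alpha>2$ |
| [M2], without spin | $\alpha>1$ |
| Theorems 1 and 2(a),(b), with spin | $\alpha>1/2$, which is optimal |

The uniformly charged sphere, $\hat\varphi\propto\sin(R|k|)/|k|$, is now covered. It has $\hat\varphi/\sqrt\omega\notin L^2$, and for it the *spinless* self-energy is infinite (Remark 8).

For singular $g$ the integrands $\mathcal K$ are defined as limits in mean, as Itô integrals are. I do not claim that $\Xi(g)<\infty$ is necessary in (b) for arbitrary form factors.

### 1.4 Method and credit

We change variables by an operator $1-G$, where $G$ creates a photon much harder than everything already present. This adapts interior-boundary conditions [LS] and the paracontrolled ansatz [GIP, MM]. We apply it to the first-order operator $\sigma\cdot(p-A)$, before squaring. The cancellation between the $A^2$ term and the Zeeman term, known at order $e^2$ [HS], then holds at every coupling.

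Theorem 2 follows by the second moment method. The necessity proof combines a commutator argument in the spirit of [LL] with Kramers symmetry [LMS]. The spin process goes back to [AJS].

## 2. Regular form factors

We use the standard bound
$$\|A[f]\psi\|\le C\big(\|f\|_*\|H_f^{1/2}\psi\|+\|f\|_2\|\psi\|\big).\tag{2.1}$$
The same bound holds for $B[f]$ with $f$ replaced by $\omega f$ on the right.

For later use we allow $N$ particles, several spins, and several independent copies of the field. Let
$$H_{\rm sc}=\sum_{j=1}^N\Big(\tfrac12\big(p_j-A^{(j)}(x_j)\big)^2+V(x_j)\Big)+H_f ,$$
where each $A^{(j)}$ is a finite sum of vector potentials with regular form factors. Let $Z$ be a finite sum of Zeeman terms $\frac12\sigma_a\cdot B[f](x_j)$ with regular $f$. Thus $Z$ is a Hermitian matrix function of $\xi=(x,\phi)$.

Put $\xi_s=(X_s,\phi_s)$ and
$$w_t=\exp\Big(-\sum_j\int_0^tV(X_{j,s})\,ds-i\sum_j\int_0^tA_s^{(j)}\cdot dX_{j,s}\Big),$$
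$$T_t=\sum_{r\ge0}\int_{0<s_1<\dots<s_r<t}Z(\xi_{s_1})\cdots Z(\xi_{s_r})\,ds_1\cdots ds_r .$$
We quote the spinless Feynman–Kac formula:
$$\langle\Phi,e^{-tH_{\rm sc}}\Psi\rangle=\int\langle\Phi(\xi_0),w_t\Psi(\xi_t)\rangle\,d\mathsf W\,d\mu .\tag{2.2}$$
It is due to [H1]; see [M2, Theorem 1.1 and Corollary 1.4] for this generality. The coupling functions are $C^1$ and divergence free, so the Itô and Stratonovich integrals agree.

**Lemma 3.** For all $\Phi,\Psi$ and all $c>0$,
$$\int|\Phi(\xi_0)|\,|w_t|\,e^{c\int_0^t|Z(\xi_s)|ds}\,|\Psi(\xi_t)|\,d\mathsf W\,d\mu<\infty,\tag{2.3}$$
$$\langle\Phi,e^{-t(H_{\rm sc}-Z)}\Psi\rangle=\int\langle\Phi(\xi_0),w_tT_t\Psi(\xi_t)\rangle\,d\mathsf W\,d\mu .\tag{2.4}$$

*Proof.* First replace $Z$ by the bounded function $Z_R=Z1_{|Z|\le R}$. The process $\xi$ is Markov and $w$ is a multiplicative functional of it. So (2.2) identifies each term of the Dyson series of $e^{-t(H_{\rm sc}-Z_R)}$ with the corresponding term of $T_t$. This proves (2.4) for $Z_R$.

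By (2.1), $|Z|$ is $(H_f+1)^{1/2}$-bounded, and hence infinitesimally $H_{\rm sc}$-bounded. The operators $H_{\rm sc}-Z_R$ are therefore uniformly semibounded and converge to $H_{\rm sc}-Z$ on their common domain. Their semigroups converge strongly.

Apply this argument first with zero vector potentials, with $c|Z|$ in place of $Z$, and with the vectors $|\Phi|,|\Psi|$. Monotone convergence gives (2.3). Dominated convergence then gives (2.4). ∎

*Proof of Theorem 1(1).* Take $Z=\frac12\sigma\cdot B[g]$, so that $H(g)=H_{\rm sc}-Z$. The matrix entries are
$$Z_{\varsigma,\varsigma}=\tfrac12\varsigma B^3,\qquad Z_{\varsigma,-\varsigma}=\tfrac12(B^1-i\varsigma B^2).$$
Expand $T_t$ in the off-diagonal part of $Z$, keeping the diagonal part in the exponent. The Poisson process has exactly $r$ jumps in $[0,t]$, located in $ds_1,\dots,ds_r$, with probability $e^{-t}ds_1\cdots ds_r$. Comparing the two expansions gives
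$$\int K_g\,d\mathsf S=\langle\Phi(\xi_0),w_tT_t\Psi(\xi_t)\rangle\tag{2.5}$$
and
$$\int|K_g|\,d\mathsf S\le|\Phi(\xi_0)|\,|w_t|\,e^{2\int_0^t|Z(\xi_s)|ds}\,|\Psi(\xi_t)| .$$
Lemma 3 finishes the proof. ∎

## 3. Removing the cutoff

We work with $N$ distinguishable particles, because the proof of Theorem 2 needs this. Particle $j$ has Pauli matrices $\sigma_j$ and form factor $g_j$. The definitions of $\mathcal Q$ and $\|\cdot\|_1$ are unchanged.

### 3.1 Hard photons

In momentum space, a state is a spinor-valued function of $z=(p,\zeta)$, where $p\in\mathbb R^{3N}$ and $\zeta$ is a finite set of photons. On the $n$-photon sector the measure is $dz=dp\,d^nk/n!$. The operator $H_f$ multiplies by $H_f(z)=\sum_{k\in z}|k|$.

Fix a particle $j$. Let $z+k$ be obtained from $z$ by adding the photon $k$ and replacing $p_j$ by $p_j-k$. Let $z-k$ denote the inverse operation. Then
$$\int\sum_{k\in z}F(k,z)\,dz=\iint F(k,z+k)\,dk\,dz .\tag{3.1}$$
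For a function $f(k)$ and a matrix function $m(k,z)$, define
$$a(f)\psi(z)=\int f(k)\psi(z+k)\,dk,\qquad c(m)\psi(z)=\sum_{k\in z}m(k,z-k)\psi(z-k).$$
With this notation, $A[g](x_j)=c(g\epsilon)+a(g\epsilon)$.

The Cauchy–Schwarz inequality and (3.1) give
$$\|a(f)\psi\|\le\|f\|_*\|H_f^{1/2}\psi\|,\qquad\|c(m)\psi\|^2\le\iint\frac{|k|+H_f(z)}{|k|}\,|m(k,z)\psi(z)|^2\,dk\,dz .\tag{3.2}$$
For the second bound, use $|\sum_kv_k|^2\le(\sum_k|k|)\sum_k|v_k|^2/|k|$.

Fix $\kappa\ge1$ and set
$$L(z)=\kappa+|p|+H_f(z),\qquad\theta(k,z)=1\{|k|>2L(z)\},\qquad\tau(g)=\|g1_{|k|>\kappa}\|_* .$$
If $\theta(k,z)=1$, then $k$ is the most energetic photon of $z+k$. So the sum defining $c(\theta m)\psi$ has at most one nonzero term, and (3.1) gives
$$\langle c(\theta m)\psi,c(\theta m')\psi'\rangle=\iint\theta(k,z)\,\langle m(k,z)\psi(z),m'(k,z)\psi'(z)\rangle\,dk\,dz .\tag{3.3}$$

Split $A[g](x_j)=A_j^>[g]+R_j[g]$, where $A_j^>[g]=c(\theta g\epsilon)$. Where $\theta=0$ we have $|k|+H_f\le3L$. Hence (3.2) yields
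$$\|c((1-\theta)f)\psi\|\le\sqrt3\,\|f\|_*\|L^{1/2}\psi\|,\qquad\|R_j[g]\psi\|\le C\|g\|_*\|L^{1/2}\psi\| .\tag{3.4}$$

Now define
$$G_j[g]=c(\theta g\gamma_j),\qquad\gamma_j(k,z)=\big(\sigma_j\cdot(p_j-k)\big)^{-1}\sigma_j\cdot\epsilon(k).$$
Where $\theta=1$ we have $|p|\le|k|/2$, $|\gamma_j|\le2/|k|$ and $L(z+k)\le3|k|$. By (3.3),
$$\|L^{1/2}G_j[g]\psi\|\le4\tau(g)\|\psi\|,\qquad\|p_iG_j[g]\psi\|\le2\tau(g)\|L^{1/2}\psi\|\quad(i\ne j).\tag{3.5}$$
If $g$ is regular, then also $\|pG_j[g]\psi\|\le6\|g\|_2\|\psi\|$. In that case $G_j[g]$ maps the whole Hilbert space into $\mathcal Q$, and
$$(\sigma_j\cdot p_j)\,G_j[g]=\sigma_j\cdot A_j^>[g].\tag{3.6}$$

The operators $R_j[g]$ and $G_j[g]$ are linear in $g$. None of the constants above depends on $\kappa$.

### 3.2 A change of variables in forms

**Lemma 4.** Let $U$ be invertible with $\|U^{\pm1}\|\le2$. Let $b$ be a symmetric form on $\mathcal Q$ such that, for some $c,C>0$,
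$$c\|u\|_1^2-C\|u\|^2\le b(u)\le C\|u\|_1^2 .\tag{3.7}$$
Then $\psi\mapsto b(U^{-1}\psi)$, defined on $U\mathcal Q$, is the closed form of a self-adjoint operator $H\ge-4C$. For two such pairs with the same constants, and $\lambda=4C$,
$$\|(H+\lambda)^{-1}-(H'+\lambda)^{-1}\|\le C'\big(\|U-U'\|+\|b-b'\|_{\mathcal Q\to\mathcal Q^*}\big).$$

*Proof.* The domain $U\mathcal Q$ is dense, and by (3.7) the form norm is equivalent to $\|U^{-1}\psi\|_1$. Since $b(u)+\lambda\|Uu\|^2\ge c\|u\|_1^2$, the map $b+\lambda U^*U:\mathcal Q\to\mathcal Q^*$ has an inverse of norm at most $1/c$. The weak form of the resolvent equation gives
$$(H+\lambda)^{-1}=U(b+\lambda U^*U)^{-1}U^* ,$$
and the estimate follows. ∎

In particular, if a family of pairs $(U,b)$ with common constants is Cauchy, the corresponding semigroups converge in norm.

### 3.3 Construction of the Hamiltonian

For regular $\mathbf g=(g_1,\dots,g_N)$, let $H_N(\mathbf g)$ be given by the form
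$$\tfrac12\sum_j\|\sigma_j\cdot(p_j-A[g_j](x_j))\psi\|^2+\|H_f^{1/2}\psi\|^2+\langle\psi,V_N\psi\rangle,\qquad V_N=\sum_jV(x_j),$$
on $\mathcal Q$. Write $\|\mathbf g\|_*=\max_j\|g_j\|_*$.

**Proposition 5.** Let $M>0$. The family $H_N(\mathbf g)$ extends to a uniformly semibounded family of self-adjoint operators indexed by all $\mathbf g$ with $\|\mathbf g\|_*\le M$. For some $\lambda$, the map $\mathbf g\mapsto(H_N(\mathbf g)+\lambda)^{-1}$ is Lipschitz from $\|\cdot\|_*$ to the operator norm.

*Proof.* Take $\kappa\ge\max\{1,(8NM)^2\}$ and put $G=\sum_jG_j[g_j]$. By (3.5), $\sum_j\|G_j[g_j]\|\le\frac12$. So $U=(1-G)^{-1}$ exists, satisfies $\|U^{\pm1}\|\le2$, and is Lipschitz in $\mathbf g$.

Write $\psi=Uu$, so that $\psi=u+G\psi$. By (3.5), the operator $L^{1/2}(U-1)=L^{1/2}GU$ is bounded and Lipschitz in $\mathbf g$, and
$$\|L^{1/2}(\psi-u)\|\le8\sum_j\tau(g_j)\,\|u\| .\tag{3.8}$$

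*Kinetic energy.* For regular $\mathbf g$ we have $U\mathcal Q=\mathcal Q$, because $G$ maps into $\mathcal Q$. Identity (3.6) then gives
$$\sigma_j\cdot(p_j-A[g_j](x_j))\psi=\sigma_j\cdot p_ju-S_j\psi,$$
where
$$S_j=\sigma_j\cdot R_j[g_j]-\sum_{i\ne j}(\sigma_j\cdot p_j)G_i[g_i].$$
The singular term $A_j^>$ has cancelled. The operator $S_j$ is linear in $\mathbf g$, and (3.4) and (3.5) give $\|S_j\psi\|\le C\|\mathbf g\|_*\|L^{1/2}\psi\|$.

We may therefore define, for *every* $\mathbf g$ with $\|\mathbf g\|_*\le M$,
$$b^0(u)=\tfrac12\sum_j\|\sigma_j\cdot p_ju-S_jUu\|^2+\|H_f^{1/2}Uu\|^2 .$$
This form is bounded on $\mathcal Q$ and Lipschitz in $\mathbf g$.

*Coercivity.* By (3.8),
$$\|H_f^{1/2}u\|^2\le C\big(b^0(u)+\|u\|^2\big),\qquad\|pu\|^2\le C\big(b^0(u)+\|L^{1/2}u\|^2\big).$$
Moreover,
$$\|L^{1/2}u\|^2\le\kappa\|u\|^2+\|u\|\|pu\|+\|H_f^{1/2}u\|^2 .$$
After absorbing the middle term we get $\|u\|_1^2\le C(b^0(u)+\|u\|^2)$, uniformly in $\mathbf g$.

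*Potential.* For each $\eta>0$ we have $|V_N|\le Y(p)^2$ as forms, where $Y(p)=(\eta p^2+C_\eta)^{1/2}$. Conjugating with $e^{i\ell\cdot x}$ shows that $|V_N|\le Y(p+\ell)^2$ for all $\ell\in\mathbb R^{3N}$.

Let $\Pi=G_{j_r}[f_r]\cdots G_{j_1}[f_1]$. The $r$ photons created by $\Pi$ are the $r$ most energetic photons of the final set $\zeta$, and they are created in increasing order of energy. Hence
$$\Pi u(p,\zeta)=m_\zeta(p)\,u(p+\ell_\zeta,\zeta'),$$
where $m_\zeta$ is a matrix function, and $\ell_\zeta$ and $\zeta'$ depend only on $\zeta$. Applying the form bound at each fixed $\zeta$ gives
$$\||V_N|^{1/2}\Pi u\|\le\|\Pi Yu\|\le\prod_i\|G_{j_i}[f_i]\|\;\|Yu\| .$$

Summing the series $U=\sum_rG^r$ yields $\||V_N|^{1/2}Uu\|\le2\|Yu\|$. Telescoping $G^r-G'^r$ in the same way yields
$$\||V_N|^{1/2}(U-U')u\|\le C\|\mathbf g-\mathbf g'\|_*\|Yu\| .$$

*Conclusion.* Choose $\eta$ small. Then $b(u)=b^0(u)+\langle Uu,V_NUu\rangle$ satisfies (3.7) uniformly in $\mathbf g$ and is Lipschitz in $\mathbf g$. For regular $\mathbf g$, the form $b(U^{-1}\psi)$ is the original form of $H_N(\mathbf g)$. Lemma 4 completes the proof. ∎

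*Proof of Theorem 1(2).* Take $N=1$ and $M=\|g\|_*$. Dominated convergence gives $\|g_n-g\|_*\to0$. Now apply Proposition 5 and part 1. ∎

## 4. One particle in two independent fields

For Theorem 2(b) we need an auxiliary Hamiltonian on $L^2(\mathbb R^3;\mathbb C^2\otimes\mathbb C^2)\otimes\mathcal F\otimes\mathcal F$. We regard the photons as carrying a colour $a\in\{1,2\}$. The form factor $g_a$ is supported on colour $a$, and $H_f$ counts both colours. For regular $g_1,g_2$, write $A_a=A[g_a]$ and put
$$\widehat H(g_1,g_2)=\tfrac12(p-A_1-A_2)^2-\tfrac12\sum_a\sigma_a\cdot B[g_a]+H_f .$$

**Proposition 6.** Suppose $\|g\|_*+\Xi(g)<\infty$, and let $(g_n)$ be a cutoff sequence. Then the operators $\widehat H(g_n,-g_m)$ are uniformly semibounded, and their semigroups converge in norm as $n,m\to\infty$.

*Proof.* In this proof, $\mathbf g=(g_1,g_2)$ denotes an arbitrary regular pair with $|g_a|\le|g|$. Define $A_a^>$, $R_a$ and $G_a$ as in Section 3.1, using the form factor $g_a$, the spin $\sigma_a$ and the single momentum $p$. Put $G[\mathbf g]=G_1+G_2$. Take $\kappa$ so large that $\|G[\mathbf g]\|\le\frac12$ for all such pairs, and write $\psi=Uu$ with $U=(1-G[\mathbf g])^{-1}$. As before, $U\mathcal Q=\mathcal Q$ and (3.8) holds.

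**Step 1: the transformed form.** For triples of vectors $v,w_1,w_2$ and a vector $y$, define the bounded quadratic form
$$\mathcal E(v,w_1,w_2,y)=\tfrac12\sum_a\|\sigma_a\cdot(v-w_a)\|^2-\tfrac12\|v\|^2+\operatorname{Re}\langle w_1,w_2\rangle+\|y\|^2 .$$
Expanding the squares shows that the form of $\widehat H$ is
$$\hat q(\psi)=\mathcal E(p\psi,A_1\psi,A_2\psi,H_f^{1/2}\psi).$$

Let $\{a,b\}=\{1,2\}$. By (3.6),
$$\sigma_b\cdot(p-A_b)\psi=\sigma_b\cdot(pu-R_b\psi)+(\sigma_b\cdot p)G_a\psi .$$
Since the colours differ, (3.3) gives $\langle pG_1\psi,pG_2\psi\rangle=0$ and $\langle A_1^>\psi,A_2^>\psi\rangle=0$. The terms $\|pG_a\psi\|^2+2\operatorname{Re}\langle pG_a\psi,pu\rangle$ therefore cancel against the same terms in $\|p\psi\|^2$. What remains is
$$\hat q(Uu)=\mathcal E(pu,R_1\psi,R_2\psi,H_f^{1/2}\psi)+\operatorname{Re}(I_{12}+I_{21}),\tag{4.1}$$
where
$$I_{ab}=\langle A_a^>\psi,R_b\psi\rangle-\langle(\sigma_b\cdot p)G_a\psi,\sigma_b\cdot R_b\psi\rangle .$$

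By (3.1), we can write $I_{ab}=I(g_a,g_b;\psi,\psi)$ with
$$I(f,h;\chi,\psi)=\sum_{\nu=1}^3\iint\theta(k,z)f(k)\,\big\langle m_\nu(k,z)\chi(z),(R^\nu[h]\psi)(z+k)\big\rangle\,dk\,dz .$$
Here $m_\nu=\epsilon^\nu-\sigma_b^\nu\,(\sigma_b\cdot(p-k))\gamma_a$, so $|m_\nu|\le2$.

**Step 2: the cross terms.** Let $f,h$ be regular and of different colours. Suppose $\psi=u+G[\tilde{\mathbf g}]\tilde\psi$, where $\tilde{\mathbf g}$ is any regular pair and $u,\tilde\psi\in\mathcal Q$. We claim that, for $\chi\in\mathcal Q$ and with an absolute constant $C$,
$$
\begin{aligned}
|I(f,h;\chi,\psi)|\le{}&C\tau(f)\|h\|_*\|L^{1/2}\chi\|\|L^{1/2}\psi\|+C\,\Xi(f)^{1/4}\Xi(h)^{1/4}\|\chi\|\|u\|_1\\
&+C\|f\|_*\|h\|_*\|\tilde{\mathbf g}\|_*\|\chi\|\|L^{1/2}\tilde\psi\| .
\end{aligned}\tag{4.2}
$$

If $f(k)\ne0$, then $h(k)=0$. Hence
$$|(R^\nu[h]\psi)(z+k)|\le\sum_{l\in z}|h(l)||\psi(z+k-l)|+\int|h(l)||\psi(z+k+l)|\,dl .$$
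Put $\alpha=a(|f|1_{|k|>\kappa})|\psi|$. By (3.2), $\|\alpha\|\le\tau(f)\|H_f^{1/2}\psi\|$.

The sum over $l\in z$ contributes at most $C\langle a(|h|)|\chi|,\alpha\rangle$. The part of the $l$-integral where $\theta(l,z)=0$ contributes at most $C\langle c((1-\theta)|h|)|\chi|,\alpha\rangle$. By (3.2) and (3.4), both are bounded by the first term of (4.2).

It remains to estimate
$$\iiint\theta(k,z)\theta(l,z)\,|f(k)h(l)|\,|\chi(z)|\,|\psi(z+k+l)|\,dk\,dl\,dz .\tag{4.3}$$
In this region, $k$ and $l$ are the two most energetic photons of $z+k+l$. We insert $\psi=u+G[\tilde{\mathbf g}]\tilde\psi$ and treat the two parts separately.

*The part with $G[\tilde{\mathbf g}]\tilde\psi$.* The photon created by $G[\tilde{\mathbf g}]$ must be $k$ or $l$. With $\tilde g=|\tilde g_1|+|\tilde g_2|$, this gives
$$|G[\tilde{\mathbf g}]\tilde\psi(z+k+l)|\le\frac{2\tilde g(k)}{|k|}|\tilde\psi(z+l)|+\frac{2\tilde g(l)}{|l|}|\tilde\psi(z+k)| .$$
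The first summand contributes at most $2\|f\|_*\|\tilde g\|_*\langle|\chi|,a(|h|)|\tilde\psi|\rangle$ to (4.3). The second is symmetric. By (3.2), we obtain the third term of (4.2).

*The part with $u$.* Put $w=|p-k-l|^2+|k|+|l|$. This is at most the value of $p^2+H_f$ at $z+k+l$. The photons $k$ and $l$ can be recovered from $z+k+l$, so (3.1) gives
$$\iiint\theta(k,z)\theta(l,z)\,w\,|u(z+k+l)|^2\,dk\,dl\,dz\le\|u\|_1^2 .$$
By the Cauchy–Schwarz inequality, the second term of (4.2) follows once we show that
$$\sup_p\iint\frac{f(k)^2h(l)^2}{w}\,dk\,dl\le\Xi(f)^{1/2}\Xi(h)^{1/2}.\tag{4.4}$$

Write $e^{-s|q|^2}=\int e^{iq\cdot x}n_s(x)\,dx$, where $n_s$ is a Gaussian density, and put
$$F_s^f(x)=\int f(k)^2e^{-s|k|-ik\cdot x}\,dk .$$
Since $1/w=\int_0^\infty e^{-sw}ds$, we have
$$\iint\frac{f(k)^2h(l)^2}{w}\,dk\,dl=\int_0^\infty\!\!\int e^{ip\cdot x}F_s^fF_s^h\,n_s\,dx\,ds,\qquad\Xi(f)=\int_0^\infty\!\!\int|F_s^f|^2\,n_s\,dx\,ds .$$
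The Cauchy–Schwarz inequality gives (4.4). This proves (4.2).

**Step 3: uniform coercivity.** In this step, $c$ and $C$ may depend on $\|g\|_*$ and $\Xi(g)$, but not on $\kappa$. Let $A_a^<$ and $\hat q^<$ be defined with the form factors $g_a1_{|k|\le\kappa}$.

By (2.1), $\|A_a^<u\|\le C\|(H_f+\kappa)^{1/2}u\|$. The Zeeman terms of $\hat q^<$ are bounded by $C_\kappa\|u\|\|u\|_1$. Hence
$$\hat q^<(u)\ge c\|u\|_1^2-C_\kappa\|u\|^2 .$$

Since $\theta=0$ for $|k|\le\kappa$, we have
$$R_a\psi-A_a^<u=R_a(\psi-u)+R[g_a1_{|k|>\kappa}]u .$$
By (3.4) and (3.8), this vector has norm at most $C\tau(g)\|L^{1/2}u\|$. The same bound holds for $H_f^{1/2}(\psi-u)$.

Insert these bounds in (4.1), and use (4.2) with $\chi=\tilde\psi=\psi$ and $\tilde{\mathbf g}=\mathbf g$. Since $\|L^{1/2}u\|^2\le\|u\|_1^2+\kappa\|u\|^2$, we find for every $\eta>0$
$$|\hat q(Uu)-\hat q^<(u)|\le(C\tau(g)+\eta)\|u\|_1^2+C_{\kappa,\eta}\|u\|^2 .$$
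As $\kappa\to\infty$ we have $\tau(g)\to0$. Fix $\kappa$ and $\eta$ with $C\tau(g)+\eta\le c/2$. Then $b(u)=\hat q(Uu)$ satisfies (3.7) uniformly in $\mathbf g$.

**Step 4: convergence.** For two pairs $\mathbf g,\mathbf g'$, put $\psi'=U'u$ and
$$\delta=\sum_a\big(\|g_a-g_a'\|_*+\Xi(g_a-g_a')^{1/4}\big).$$
As in Section 3, $\|L^{1/2}(U-U')\|\le C\delta$. Hence the $\mathcal E$-terms in (4.1) differ by at most $C\delta\|u\|_1^2$.

For the cross terms, change the four arguments of $I$ one at a time, in order, and apply (4.2). In the last argument use
$$\psi-\psi'=G[\mathbf g-\mathbf g']\psi+G[\mathbf g'](\psi-\psi'),$$
and apply (4.2) with $u=0$ to each summand. Altogether, $|b(u)-b'(u)|\le C\delta\|u\|_1^2$.

Along the pairs $(g_n,-g_m)$, dominated convergence shows that $\delta\to0$ as all indices tend to infinity. Lemma 4 finishes the proof. ∎

## 5. Proof of Theorem 2

Let $y$ be the variable that is not integrated out: $y=\phi$ in (a), $y=x$ in (b), and $y=(x,\phi)$ in (c). Regard $\Phi$ as a function of $y$ with values in the Hilbert space of the other variables, and let $|\Phi|(y)$ be its norm there. Define
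$$\rho=|\Phi|(y_0)\,|\Psi|(y_t)\quad\text{in (a)},\qquad\rho=|\Phi|(y_0)\,|\Psi|(y_t)\,e^{-2\int_0^tV(X_s)ds}\quad\text{in (b), (c)}.$$
The Feynman–Kac formula for the uncoupled system gives $\int\rho\le e^{Ct}\|\Phi\|\|\Psi\|$. Where $\rho=0$ we also have $\mathcal K_n=0$, and we set $0/0=0$.

**Doubling.** Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, so that $J\bar\sigma J^{-1}=-\sigma$. The fields $A$ and $B$ are real functions of $(x,\phi)$. Therefore the complex conjugate of (2.5) is the same expression with $(g,\Phi,\Psi)$ replaced by $(-g,J\bar\Phi,J\bar\Psi)$. Put
$$\Phi^{(2)}(y)=\frac{\Phi(y)\otimes J\overline{\Phi(y)}}{|\Phi|(y)},\qquad\text{so that}\quad\|\Phi^{(2)}\|=\|\Phi\| .$$

Write $\mathcal K_n\overline{\mathcal K_m}$ as an integral over two independent copies of the integrated variables. A tensor product of time-ordered exponentials is the time-ordered exponential of the sum of the generators. So Lemma 3, with (2.3) justifying Fubini's theorem, gives
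$$\int\frac{\mathcal K_n\overline{\mathcal K_m}}{\rho}=\langle\Phi^{(2)},e^{-tH_{n,m}}\Psi^{(2)}\rangle .\tag{5.1}$$
The doubled Hamiltonian is:

- in (a), $H_{n,m}=H_2(g_n,-g_m)$, with two particles and one field;
- in (b), $H_{n,m}=\widehat H(g_n,-g_m)$, with one particle and two fields;
- in (c), $H_{n,m}=\frac12(p-A[g_n-g_m])^2-\frac12\sigma_1\cdot B[g_n]+\frac12\sigma_2\cdot B[g_m]+H_f$, with one particle and one field.

**Convergence of the doubled semigroups.** In each case the $H_{n,m}$ are uniformly semibounded, and $e^{-tH_{n,m}}$ converges in norm as $n,m\to\infty$. For (a) this is Proposition 5, and for (b) it is Proposition 6.

For (c), use the identity
$$\langle u,\sigma\cdot B[f]u\rangle=2\operatorname{Re}\big(\langle\sigma\cdot pu,\sigma\cdot A[f]u\rangle-\langle pu,A[f]u\rangle\big).$$
By (2.1), its modulus is at most $C(\|f\|_*+\|f\|_2)\|u\|_1^2$. Since $g\in L^2$ in this case, the forms of $H_{n,m}$ are Cauchy on $\mathcal Q$.

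By (2.1) again, their spinless parts satisfy (3.7) uniformly. Split the Zeeman terms at $|k|=\kappa$. For large $\kappa$, the high part is bounded by an arbitrarily small multiple of $\|u\|_1^2$. The low part is bounded by $C_\kappa\|u\|\|u\|_1$. So Lemma 4 applies with $U=1$.

**Conclusion.** By (5.1), the inner products of the functions $\mathcal K_n/\sqrt\rho$ converge as $n,m\to\infty$. This sequence is therefore Cauchy in $L^2$, and its squared norms are at most $e^{Ct}\|\Phi\|\|\Psi\|$. Since
$$\int|F|\le\Big(\int\rho\Big)^{1/2}\Big(\int\frac{|F|^2}{\rho}\Big)^{1/2},$$
the sequence $\mathcal K_n$ converges in $L^1$, and its limit obeys the stated bound. Interlacing two cutoff sequences shows that the limit is unique. Theorem 1(2) gives $\int\mathcal K=\langle\Phi,e^{-tH(g)}\Psi\rangle$.

**The random contraction.** In case (a), let $V\ge0$ and take $\Phi=f\otimes1$ and $\Psi=h\otimes1$, with $f,h\in L^2(\mathbb R^3;\mathbb C^2)$. Using $2r$ copies of the particle, we see that $\int|\mathcal K_n|^{2r}d\mu$ is a matrix element of the semigroup of
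$$H_{2r}(g_n,-g_n,\dots,g_n,-g_n)\ge0 .$$
It is therefore at most $(\|f\|\|h\|)^{2r}$. Letting $r\to\infty$ and then $n\to\infty$ gives $|\mathcal K|\le\|f\|\|h\|$ almost surely.

Restrict $f,h$ to a countable dense $(\mathbb Q+i\mathbb Q)$-linear subspace. Off a single null set, $\mathcal K$ is then the sesquilinear form of a contraction $\mathcal U_t$. Bounded functions of $\phi_0$ and $\phi_t$ factor out of $\mathcal K_n$. Hence $\mathcal K=\langle\Phi(\phi_0),\mathcal U_t\Psi(\phi_t)\rangle$ for a dense set of $\Phi,\Psi$. Both sides are continuous from $\mathcal H\times\mathcal H$ to $L^1(\mu)$, so the identity holds in general. ∎

## 6. Necessity

**Proposition 7.** There is an absolute constant $C$ such that, for $V=0$, every regular $g$ and every $E>\inf\operatorname{spec}H(g)$,
$$\|g\|_*^2\le C\big(1+E+\|g1_{|k|\le12E}\|_*^2\big).$$

*Proof.* Put $\kappa=12E$, $\delta=\|g1_{|k|\le\kappa}\|_*$ and $g_>=g1_{|k|>\kappa}$. Choose a unit vector $\psi\in\mathcal Q$ with $q_g(\psi)\le E$. By (2.1),
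$$\|\sigma\cdot(p-A[g_>])\psi\|^2\le d^2:=CE(1+\delta^2).$$

*Reduction to a fibre.* The operator $\sigma\cdot(p-A[g_>])$ does not change the photons with $|k|\le\kappa$. It also conserves the sum $P$ of $p$ and the momenta of the other photons. Decompose the Hilbert space with respect to these variables. Each fibre is $\mathbb C^2\otimes\mathcal F_>$, where $\mathcal F_>$ is the Fock space of photons with $|k|>\kappa$. On a fibre the operator acts as
$$D=\sigma\cdot\big(P-d\Gamma(k)-A[g_>](0)\big).$$

By averaging over the fibres of $\psi$, some fibre contains a unit vector $v\in D(|d\Gamma(k)|)\cap D(H_f^{1/2})$ with
$$\|Dv\|^2/d^2+\langle v,H_fv\rangle/E\le2 .$$
Replace $v$ by the normalization of $1_{H_f\le r}v$ with $r$ large. Then $v$ has boundedly many photons, of bounded momenta, and
$$\|Dv\|^2\le3d^2,\qquad\langle v,H_fv\rangle\le3E,\qquad\langle v,\mathcal Nv\rangle\le3E/\kappa=\tfrac14 ,\tag{6.1}$$
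where $\mathcal N$ is the number operator.

*Kramers symmetry.* Let $\Theta$ be $J$ composed with complex conjugation of the photon *momentum* wave functions. It is antiunitary with $\Theta^2=-1$, so $\Theta w\perp w$ for every $w$. It anticommutes with $D$ and commutes with $H_f$ and $\mathcal N$. Hence $\Theta v$ also satisfies (6.1).

For a real unit vector $\epsilon$, put
$$\Gamma(w)=\big(\langle w,\sigma\cdot\epsilon\,w\rangle,\ \langle\Theta w,\sigma\cdot\epsilon\,w\rangle\big)\in\mathbb C^2 .$$
Bessel's inequality gives $|\Gamma(w)|\le\|w\|^2$. Equality holds in the vacuum sector, which is two-dimensional.

Split $v=v_0+v_1$ into its vacuum part and the rest. Then $\Gamma(v)=\Gamma(v_0)+\Gamma(v_1)$, and $\|v_1\|^2\le\frac14$ by (6.1). Therefore $|\Gamma(v)|\ge\frac12$ for every $\epsilon$.

*The commutator.* For a.e. $k$ with $|k|>\kappa$, the canonical commutation relations give
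$$g(k)\,\sigma\cdot\epsilon(k)\,v=(D-\sigma\cdot k)a_kv-a_kDv .$$
Taking inner products with $v$ and $\Theta v$, we obtain
$$\tfrac12|g(k)|\le\sum_{\chi\in\{v,\Theta v\}}\Big(|\langle\chi,a_kDv\rangle|+(\sqrt3\,d+|k|)\|a_kv\|\Big).\tag{6.2}$$

By duality from $\|a^*(f)\chi\|\le\|f\|_2\|(\mathcal N+1)^{1/2}\chi\|$,
$$\int|\langle\chi,a_kDv\rangle|^2dk\le\tfrac54\|Dv\|^2 .$$
By (6.1), we also have $\int\|a_kv\|^2dk\le\frac14$ and $\int|k|\|a_kv\|^2dk\le3E$.

Square (6.2), divide by $|k|$, and integrate over $|k|>\kappa$. This gives
$$\|g_>\|_*^2\le C\big(d^2/\kappa+E\big)\le C(1+\delta^2+E).$$
Adding $\delta^2$ proves the claim. ∎

*Proof of Theorem 1(3).* Since $V$ is bounded below, it suffices to treat $V=0$. Suppose that $\inf\operatorname{spec}H(g_n)<E$ along a subsequence. Proposition 7 and $|g_n|\le|g|$ bound $\|g_n\|_*$ along that subsequence, because $\hat\varphi/\omega\in L^2_{\rm loc}$. Fatou's lemma then gives $\|g\|_*<\infty$, a contradiction. ∎

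**Remark 8 (the spin is essential).** Let $g$ be regular and $\pi=p-A[g]$. Let $\psi$ be a unit vector in a form core of the spinless Hamiltonian $\frac12\pi^2+H_f$, with energy at most $E$. Put $b_k=e^{ik\cdot x}a_k$. Since $\epsilon(k)\cdot k=0$,
$$g(k)\psi=(\epsilon(k)\cdot\pi)\,b_k\psi-b_k\,(\epsilon(k)\cdot\pi)\psi .$$
Pair this with $\psi$, square, and integrate over $|k|>1$ using the same duality bound as above. The result is
$$\int_{|k|>1}g^2\,dk\le CE(1+E),$$
a form of the commutator bound in [LL]. So the spinless self-energy diverges along every cutoff sequence when $\hat\varphi/\omega\in L^2$ but $\hat\varphi/\sqrt\omega\notin L^2$. For the same form factors, the model with spin converges by Theorem 1.

## References

- [AJS] G. F. De Angelis, G. Jona-Lasinio, M. Sirugue, *Probabilistic solution of Pauli type equations*, J. Phys. A 16 (1983).
- [FH] D. M. Fröhlich, B. Hinrichs, *A Feynman–Kac formula for the subcritical ultraviolet-renormalized spin boson model*, arXiv:2605.11725.
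- [GIP] M. Gubinelli, P. Imkeller, N. Perkowski, *Paracontrolled distributions and singular PDEs*, Forum Math. Pi 3 (2015).
- [GMM] B. Güneysu, O. Matte, J. S. Møller, *Stochastic differential equations for models of non-relativistic matter interacting with quantized radiation fields*, Probab. Theory Relat. Fields 167 (2017); arXiv:1402.2242.
- [H1] F. Hiroshima, *Functional integral representation of a model in quantum electrodynamics*, Rev. Math. Phys. 9 (1997).
- [H2] F. Hiroshima, *Self-adjointness of the Pauli–Fierz Hamiltonian for arbitrary values of coupling constants*, Ann. Henri Poincaré 3 (2002).
- [HH] D. Hasler, I. Herbst, *On the self-adjointness and domain of Pauli–Fierz type Hamiltonians*, arXiv:0707.1713.
- [HL] F. Hiroshima, J. Lőrinczi, *Functional integral representation of the Pauli–Fierz model with spin 1/2*, J. Funct. Anal. 254 (2008); arXiv:0706.0833.
- [HS] C. Hainzl, R. Seiringer, *Mass renormalization and energy level shift in non-relativistic QED*, Adv. Theor. Math. Phys. 6 (2002).
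- [K] V. Kußmaul, *Self-adjointness of the standard model of non-relativistic QED*, arXiv:2606.16947.
- [LL] E. H. Lieb, M. Loss, *Self-energy of electrons in non-perturbative QED*, arXiv:math-ph/9908020.
- [LMS] M. Loss, T. Miyao, H. Spohn, *Kramers degeneracy theorem in nonrelativistic QED*, Lett. Math. Phys. 89 (2009).
- [LS] J. Lampart, J. Schmidt, *On Nelson-type Hamiltonians and abstract boundary conditions*, Commun. Math. Phys. 367 (2019).
- [M1] O. Matte, *Pauli–Fierz type operators with singular electromagnetic potentials on general domains*, arXiv:1703.00404.
- [M2] O. Matte, *Feynman–Kac formulas for Dirichlet–Pauli–Fierz operators with singular coefficients*, Integral Equations Operator Theory 93 (2021); arXiv:1906.07616.
- [MM] L. Morin, A. Mouzard, *2D random magnetic Laplacian with white noise magnetic field*, arXiv:2101.05020.
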